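\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\spec}[1]{\langle #1\rangle}
\newcommand{\MM}{\mathsf{M}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Nonsymmetric elliptic biorthogonal functions]
{Nonsymmetric elliptic biorthogonal functions of type $BC_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains' $BC_n$-symmetric biorthogonal functions are the elliptic generalisation
of the Koornwinder polynomials. In this paper we construct their nonsymmetric
counterparts. Our main results are a biorthogonality relation with respect to a
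nonsymmetric elliptic Selberg density, and nonsymmetric elliptic versions of
Macdonald's norm, evaluation and duality conjectures. Symmetrisation returns
Rains' functions, and a limit gives the nonsymmetric Koornwinder polynomials.
\end{abstract}

\maketitle

\tableofcontents

\part{Elliptic Interpolation Functions}\label{part1}

\section{Introduction}

The Askey--Wilson polynomials \cite{AW85} are defined by the Newton expansion
\begin{equation}\label{AW}
p_r(x)=\sum_{s=0}^r
\frac{(q^{-r},abcdq^{r-1},ax,a/x;q)_s}{(q,ab,ac,ad;q)_s}\,q^s,
\end{equation}
and have the following three properties.
\begin{enumerate}
\item They are orthogonal, and their quadratic norms are explicit products.
\item Their leading coefficients and their values at $x=a$ and $x=b$ are
explicit products.
\item They are self-dual: $p_r(aq^s)=\hat p_s(\hat aq^r)$, where the hat
denotes an involution on the parameters.
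\end{enumerate}
In $n$ variables these statements became Macdonald's norm, evaluation and
duality conjectures for the Koornwinder polynomials \cite{Koornwinder92}.

The resulting theory has been extended in two directions. Building on work of
Noumi \cite{Noumi95}, Sahi \cite{Sahi99} and Stokman \cite{Stokman00}
established all three properties for the \emph{nonsymmetric} Koornwinder
polynomials, which are labelled by $\Z^n$. Rains \cite{Rains06,Rains10}
established them for a family of symmetric \emph{elliptic} biorthogonal
functions, which for $n=1$ are due to Spiridonov and Zhedanov
\cite{Spiridonov03,SZ00}.

To our knowledge no common generalisation has been found, although several
steps towards one have been taken. Lascoux, Rains and Warnaar \cite{LRW09}
lifted basic hypergeometric identities of the symmetric theory to the
nonsymmetric interpolation polynomials of Knop and Sahi \cite{Knop97,Sahi96},
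and announced a rational extension. Disveld, Koornwinder and Stokman
\cite{DKS21} constructed nonsymmetric interpolation polynomials of type $BC_n$.
Rains \cite{Rains20} introduced elliptic double affine Hecke algebras. He
obtained a Fourier transform on their spherical subalgebras, and asked whether
such a transform exists on the algebras themselves.

In this paper we construct the common generalisation. For every $u\in\Z^n$ we
define a meromorphic theta function $E_u(x)$ of $x=(x_1,\dots,x_n)$ and a
partner $E'_u(x)$, and prove that
\[
\langle E_u,E'_v\rangle=\frac{\delta_{uv}}{\hat\mu_u}
\qquad\text{and}\qquad
E_u(\spec{v}_a)=\hat E_v(\spec{u}_{\hat a}).
\]
Here the bracket is an integral against a nonsymmetric form of the elliptic
Selberg density, $\hat\mu_u$ is an explicit product of theta functions, and
$\spec{v}_a$ is a spectral vector. We also prove evaluation formulas, and show
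that $E_u$ reduces to the functions of Rains and to the polynomials of Sahi.

The functions $E_u$ depend on $n$ parameters $\xi_1,\dots,\xi_n$ which occur in
neither of the older theories. They are essential to the proof, because we use
the dependence on $\xi$ where the trigonometric theory uses Cherednik's
commuting operators. As a by-product we obtain an explicit duality
anti-isomorphism for a category of elliptic difference-reflection operators.
This bears on Rains' question, but we do not treat the full sheaf algebra of
\cite{Rains20}.

Several ingredients are borrowed. Defining $E_u$ by a binomial formula follows
Okounkov \cite{Okounkov98} and Rains \cite{Rains06}. Our interpolation
functions are generated on a Yang--Baxter graph \cite{Lascoux01} by the
operator of Shibukawa and Ueno \cite{SU92}. Related recursions occur for
elliptic Ruijsenaars models \cite{KH97} and elliptic Schubert classes
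\cite{RW20}. The splitting of $E_u$ into two invariant components is known for
nonsymmetric Askey--Wilson polynomials \cite{KB11}.

\medskip

Part~\ref{part1} is preparatory, and develops the nonsymmetric interpolation
functions that replace the factors $(ax,a/x;q)_s$ in \eqref{AW}. Their
symmetric counterparts are due to Rains \cite{Rains06} and to Coskun and
Gustafson \cite{CG06}. In Part~\ref{part2} we define $E_u$ and prove duality and
evaluation (Section~\ref{secE}), prove biorthogonality and the norm formula
(Section~\ref{secB}), and make the connection with the two older theories
(Section~\ref{secL}).

\section{Theta functions and spectral vectors}

Let $0<\abs{p},\abs{q}<1$ and
\[
\theta(z)=\prod_{i\geq 0}(1-p^iz)(1-p^{i+1}/z),\qquad
\Gamma(z)=\prod_{i,j\geq 0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
\]
Then $\Gamma(qz)=\theta(z)\Gamma(z)$ and
$\theta(pz)=\theta(1/z)=-\theta(z)/z$. We mostly work with
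\[
[z]:=z^{-1/2}\theta(z)=-[1/z].
\]
All variables and parameters come with a fixed logarithm, so that square roots
are unambiguous. Parameters are generic, that is, they satisfy no
multiplicative relations except those stated. We write $a/bc$ for $a/(bc)$, put
$\tau=t^{n-1}$, and use the condensed notation
\begin{gather*}
[z_1,\dots,z_r]=[z_1]\cdots[z_r],\qquad [yz^{\pm}]=[yz,y/z],\\
[z]_r=\prod_{i=0}^{r-1}[zq^i],\qquad
[z]_{\la}=\prod_{i=1}^n[zt^{1-i}]_{\la_i},
\end{gather*}
with the first two conventions also applying to $\Gamma$.

A theta function of degree $r\geq 1$ is a holomorphic function with the same
quasi-periodicity as some $[c_1z,\dots,c_rz]$. For fixed $c_1\cdots c_r$ these
form a space of dimension $r$. We use the following standard fact.
\begin{equation}\label{odd}
\parbox{0.82\textwidth}{If $r\geq 4$ is even and $c_1\cdots c_r=1$, then
$\Theta(z)-\Theta(1/z)$ is $[z^2]$ times an even theta function of degree
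$r-4$ (a constant if $r=4$).}
\end{equation}
Set
\[
B(X)=\frac{[X/t]}{[X]}\qquad\text{and}\qquad
\sigma(X,Z)=\frac{[t,Z/X]}{[X,Z]}.
\]
Note that $B(t)=0$ and $\sigma(t,Z)=B(Z)$. For $X=x_1/x_2$, $Y=y_1/y_2$ and
$Z=\xi_1/\xi_2$ the Riemann relation takes the form
\begin{multline}\label{Riemann}
\sigma(X,Z)[\xi_1x_1/y_1,\xi_2x_2/y_2]-\sigma(Y,Z)[\xi_2x_1/y_1,\xi_1x_2/y_2]\\
=\sigma(X,Y)[\xi_1x_2/y_1,\xi_2x_1/y_2].
\end{multline}

\medskip

The letters $u,v,w$ denote elements of $\Z^n$. The affine Weyl group of type
$C_n$ has generators $s_0,\dots,s_n$. For $0<i<n$, $s_i$ interchanges the
entries $i$ and $i+1$, while
\[
s_n:\ x_n\mapsto 1/x_n,\quad u_n\mapsto -u_n,\qquad\quad
s_0:\ x_1\mapsto 1/qx_1,\quad u_1\mapsto -1-u_1.
\]
For $j=0,n$ the reflection $s_j$ inverts $\ell_j(x)$, where
\[
\ell_n(x)=x_n\qquad\text{and}\qquad \ell_0(x)=1/q^{1/2}x_1.
\]
Let $W=\langle s_1,\dots,s_n\rangle$, and let $u^{+}$ be the partition in $Wu$.

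Rank the positions of $u$ by decreasing $\abs{u_i}$. Break ties by taking first
the nonnegative entries from left to right, and then the negative entries from
right to left. If position $i$ has rank $r_i\in\{1,\dots,n\}$, then the
\emph{spectral vector} $\spec{u}_g$ has $i$th entry
\[
\bigl(gq^{\abs{u_i}}t^{n-r_i}\bigr)^{\pm1},
\]
with the plus sign if and only if $u_i\geq 0$, see \cite{DKS21,Sahi99}. The
following facts about $x=\spec{u}_g$ are immediate.
\begin{itemize}
\item If $s_ju\neq u$ then $\spec{s_ju}_g=s_jx$.
\item We have $x_i/x_{i+1}=t$ if and only if $u_i=u_{i+1}$, and $x_n=g$ if and
only if $u_n=0$.
\item If $u_1\geq 0$ and $x_1=gq^rt^{n-i}$, then $(s_0u)^{+}$ is $u^{+}$ with
the box $(i,r+1)$ added.
\end{itemize}
Let $L(u)$ be the least number of generators needed to reach $u$ from $0$. If
$s_ju\neq u$ then $L(s_ju)=L(u)\pm1$, and $L(s_0u)>L(u)$ if and only if
$u_1\geq 0$. We also use the \emph{height} $\sum_i\hgt(u_i)$, where
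$\hgt(r)=2r$ for $r\geq 0$ and $\hgt(r)=-2r-1$ for $r<0$. It is lowered by one
when $s_n$ acts on a positive entry or $s_0$ acts on a negative entry.

\medskip

For parameters $g_1,\dots,g_{2r}$ define
\[
C(x)=\prod_{i=1}^n\frac{[g_1x_i,g_2x_i]}{[x_i^2]}
\prod_{i<j}\frac{[tx_ix_j^{\pm}]}{[x_ix_j^{\pm}]}
\]
and, for $0<i<n$,
\[
C_0(x)=\frac{[g_3/qx_1,\dots,g_{2r}/qx_1]}{[qx_1^2]},\quad
C_i(x)=B(x_{i+1}/x_i),\quad
C_n(x)=\frac{[g_1x_n,g_2x_n]}{[x_n^2]}.
\]
For $j\geq1$ the ratio $C/C_j$ is $s_j$-invariant. Moreover, for a partition
$\la$ and $\pi\in W$,
\begin{equation}\label{Czero}
C(\pi\spec{\la}_{g_1})=0\quad\text{unless}\quad
\pi\spec{\la}_{g_1}=\spec{\pi\la}_{g_1}.
\end{equation}
Indeed, if $\pi$ is not a minimal coset representative, it sends a simple root
of the stabiliser of $\la$ to a negative root, and then a factor
$[tx_ix_j^{\pm1}]$ or $[g_1x_i]$ vanishes.

With $\la=u^{+}$ and $y=\spec{0}_{g_1}$ we define the discrete weight
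\begin{multline}\label{Omega}
\Omega_u(g_1,\dots,g_{2r}):=\frac{C(\spec{u}_{g_1})}{C(y)}
\prod_{i=1}^n\frac{[q^{2\la_i}y_i^2]}{[y_i^2]}
\prod_{l=1}^{2r}\frac{[g_ly_i]_{\la_i}}{[qy_i/g_l]_{\la_i}}\\
\times\prod_{i<j}\prod_{\epsilon=\pm1}
\frac{[q^{\la_i+\epsilon\la_j}y_iy_j^{\epsilon}]}{[y_iy_j^{\epsilon}]}\,
\frac{[ty_iy_j^{\epsilon}]_{\la_i+\epsilon\la_j}}
{[qy_iy_j^{\epsilon}/t]_{\la_i+\epsilon\la_j}}.
\end{multline}

\begin{lemma}\label{lemOmega}
For $0\leq j\leq n$ the ratio $\Omega_u/C_j(\spec{u}_{g_1})$ is invariant under
$u\mapsto s_ju$.
\end{lemma}

\begin{proof}
For $j\geq 1$ this is clear. Let $j=0$, $u_1\geq 0$ and $x=\spec{u}_{g_1}$.
Adding the box multiplies the two products in \eqref{Omega} by
\[
\frac{[q^2x_1^2]}{[x_1^2]}\prod_{l}\frac{[g_lx_1]}{[qx_1/g_l]}
\prod_{i>1}\frac{[qx_1x_i^{\pm},tx_1x_i^{\pm}]}{[x_1x_i^{\pm},qx_1x_i^{\pm}/t]}.
\]
This times $C(s_0x)/C(x)$ is
$-\prod_{l\geq3}[g_lx_1]/[qx_1/g_l]=C_0(s_0x)/C_0(x)$.
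\end{proof}

\section{Interpolation functions}

For $0<i<n$ and $X=x_i/x_{i+1}$ let
\[
R_i(Z)=B(X)s_i+\sigma(X,Z).
\]
These are the operators of Shibukawa and Ueno \cite{SU92}. They satisfy
$R_i(1/Z)R_i(Z)=B(Z)B(1/Z)$ and the Yang--Baxter equation
\[
R_i(Y)R_{i+1}(YZ)R_i(Z)=R_{i+1}(Z)R_i(YZ)R_{i+1}(Y).
\]
Since $B(t)=0$, they also act on functions defined only on spectral vectors.
When necessary a superscript indicates the variable acted upon.

Fix parameters $a,e$ and put
\[
m=(a/e\tau)^{1/2},\qquad k=a/m.
\]
From now on $z$ always stands for $\spec{w}_m$. We define functions $M_w(x)$ by
$M_0=1$ and
\begin{subequations}\label{rec}
\begin{align}
B(z_i/z_{i+1})M_{s_iw}&=R_i(z_i/z_{i+1})M_w &&\text{for $0<i<n$,}\label{reci}\\
M_{s_jw}&=\frac{[k\ell_j(x)/\ell_j(z)]}{[k\ell_j(x)\ell_j(z)]}\,M_w
&&\text{for $j=0,n$ and $s_jw\neq w$.}\label{recj}
\end{align}
\end{subequations}
For $n=1$ and $r\geq 0$ this gives
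$M_r(x)=[a/x,aqx]_r/[eq^{-r}x^{\pm}]_r$. Observe that the \emph{mirror map}
$x_i\mapsto 1/q^{1/2}x_{n+1-i}$, applied to both $x$ and $z$, interchanges the
steps $s_j$ and $s_{n-j}$ of \eqref{rec}.

\begin{proposition}
The recursion \eqref{rec} has a unique solution.
\end{proposition}

\begin{proof}
We check that the operators on the right of \eqref{rec} satisfy the braid
relations. The commutations are clear, and the relations of length three are
the Yang--Baxter equation. By the mirror map it remains to show, for $n=2$ and
$\kappa_y(x)=[kx/y]/[kxy]$, that
\[
\kappa_{z_2}(x_2)R_1(z_1z_2)\kappa_{z_1}(x_2)R_1(z_1/z_2)
=R_1(z_1/z_2)\kappa_{z_1}(x_2)R_1(z_1z_2)\kappa_{z_2}(x_2).
\]
The coefficients of the identity visibly agree. The coefficients of $s_1$ are
$B(X)\kappa_{z_2}(x_2)D(z_2)$ and $B(X)\kappa_{z_2}(x_1)D(1/z_2)$, where
\[
D(y)=\kappa_{z_1}(x_1)\sigma(1/X,z_1/y)+\kappa_{z_1}(x_2)\sigma(X,z_1y).
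\]
Now $[z_1y^{\pm}]D(y)$ is a theta function of $y$ with the quasi-periodicity of
$[kx_1/y,kx_2y]$, and it vanishes at $y=kx_1$. It is therefore a multiple of
this product, and the two coefficients agree.

The scalars $B(z_i/z_{i+1})$ have the same product on both sides of each braid
relation. Hence every shortest path from $0$ to $w$ gives the same $M_w$.
Steps that decrease $L$ are inverse to steps that increase it. Finally, let
$s_iw=w$ with $0<i<n$, and let $\pi$ be the shortest element with $\pi0=w$.
Then $s_i\pi=\pi s_l$ for some $0<l<n$, and both sides are reduced. Thus
$R_i(t)M_w=0$ follows from $R_l(t)1=0$.
\end{proof}

For $j=0,n$ put
\begin{equation}\label{Jdef}
J_{j,w}(x)=\frac{[k\ell_j(x)\ell_j(\spec{0}_m)]}{[k\ell_j(x)\ell_j(z)]}\,M_w(x).
\end{equation}
The numerator is $[e/qx_1]$ for $j=0$ and $[ax_n]$ for $j=n$. Equation
\eqref{recj} says that $J_{j,s_jw}=J_{j,w}$. The key fact of this section is
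that the same symmetry holds in $x$.

\begin{theorem}[Reflection symmetry]\label{thmJ}
For $j=0,n$ we have $J_{j,w}(s_jx)=J_{j,w}(x)$.
\end{theorem}

\begin{proof}
Let $\gamma(x)=\prod_i[ax_i]\Gamma(ax_i^{\pm},pex_i^{\pm})$. This is symmetric
under permutations, $\gamma/[ax_n]$ is $s_n$-invariant, and $\gamma/[e/qx_1]$
is $s_0$-invariant. So $K_w=\gamma M_w$ satisfies \eqref{rec}, and the claim is
that $[k\ell_j(z)/\ell_j(x)]K_w$ is $s_j$-invariant. This holds for $w=0$. We
first treat $j=n$.

Consider pairs $(F,y)$, where $F$ is a meromorphic function of $x$ and the
entries of $y$ are distinct modulo $p^{\Z}$. Say that $(F,y)$ has property
$(S_n)$ if $[ky_n/x_n]F$ is $s_n$-invariant. For $i<n$, say that it has
property $(S_i)$ if both $(F,y)$ and $(R_i(y_i/y_{i+1})F,s_iy)$ have property
$(S_{i+1})$. Let
\[
\mathcal N_i=\bigl\{[ky_i/x_i]F:\ (F,y)\text{ has }(S_i)\bigr\}.
\]
This is a vector space over the meromorphic functions of $x_1,\dots,x_{i-1}$,
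and it depends only on $y_i,\dots,y_n$.

\smallskip
\emph{Step 1: $\mathcal N_i$ does not depend on $y_i$.}
This is clear for $i=n$, and we use descending induction. Put
$H=[ky_i/x_i,ky_{i+1}/x_{i+1}]F$. Then $(S_i)$ says that
\begin{equation}\label{Si}
H\in\mathcal N_{i+1}\qquad\text{and}\qquad
B(X)s_iH+\beta H\in\mathcal N_{i+1},
\end{equation}
where
\[
\beta=\sigma(X,y_i/y_{i+1})\,
\frac{[ky_{i+1}/x_i,ky_i/x_{i+1}]}{[ky_i/x_i,ky_{i+1}/x_{i+1}]}.
\]
As a function of $x_{i+1}$, $\beta$ is elliptic with two simple poles. At
$x_{i+1}=x_i$ it has the residue of $[t]/[X]$, and at $x_{i+1}=ky_{i+1}$ that
of $-[t]/[ky_{i+1}/x_{i+1}]$. Neither involves $y_i$. Changing $y_i$ therefore
changes $\beta$ by a function of $x_i$ alone, which does not affect the
conditions \eqref{Si} on $H$.

The $s_0$-step of \eqref{rec} leaves $[kz_1/x_1]K_w$ unchanged. Hence it
preserves $(S_1)$.

\smallskip
\emph{Step 2: the $s_n$-step preserves $(S_{n-1})$.}
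Take $i=n-1$ in \eqref{Si}. The step replaces $H$ by $\eta(x_n)H$, where
$\eta(x)=[kx^{\pm}/y_n]/[ky_nx^{\pm}]$ is even. It replaces $\beta$ by
$\tilde\beta=\beta|_{y_n\mapsto 1/y_n}$. So it suffices to show that
$\eta(x_n)\tilde\beta-\eta(x_{n-1})\beta$ is $s_n$-invariant. This is an
elliptic function of $x_n$ whose poles at $x_{n-1}$ and $k/y_n$ cancel. It thus
has at most simple poles at $(ky_n)^{\pm1}$, and so it is a linear combination
of $1$ and $\eta(x_n)$.

\smallskip
\emph{Step 3: $(K_w,z)$ has $(S_n)$ for all $w$.}
We use induction on the height. The steps $s_0,\dots,s_{n-2}$ and $s_n$ clearly
preserve $(S_n)$. By induction, all vectors of smaller height than $w$ have all
the properties $(S_i)$. Indeed, each pair occurring in the definition of these
properties is either zero or a multiple of the pair of a permuted vector. Let
$w\neq0$.
\begin{enumerate}
\item If $w_i<0$ for some $i<n$, move this entry to the front and apply $s_0$.
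This lowers the height.
\item If $w_n>0$, then $s_n$ lowers the height.
\item If $w_n<0$ and all other entries are nonnegative, let
$\bar w=(w_n,w_1,\dots,w_{n-1})$. Then $s_0\bar w$ has smaller height, so that
$\bar w$ has $(S_1)$ by Step 1. Hence $w=s_{n-1}\cdots s_1\bar w$ has $(S_n)$.
\item If $w_n=0$ and all entries are nonnegative, we may assume that
$w_{n-1}>0$. Then $s_ns_{n-1}w$ has smaller height, so that $s_{n-1}w$ has
$(S_{n-1})$ by Step 2. Hence $w$ has $(S_n)$.
\end{enumerate}

The proof for $j=0$ is the image of this one under the mirror map, with the
words `positive' and `negative' interchanged in Step 3.
\end{proof}

We now introduce the parameters $\xi=(\xi_1,\dots,\xi_n)$, and set
\begin{equation}\label{MMdef}
\MM_w(x)=\MM_w(x;\xi):=M_w(x)\prod_{i=1}^n\frac{[\xi_ix_i/kz_i]}{[\xi_i]}.
\end{equation}
In particular $\MM_0(x)=\prod_i[\xi_ix_i/at^{n-i}]/[\xi_i]$. Viewing $\MM_w$ as
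a function of $z$, equations \eqref{reci} and \eqref{Riemann} give the exchange
relation
\begin{equation}\label{exM}
R_i^x(Z)\MM_w(x;\xi)=R_i^z(Z)\MM_w(x;s_i\xi),\qquad Z=\xi_i/\xi_{i+1}.
\end{equation}

Let $D_N(x)=\prod_{i=1}^n[eq^{-N}x_i^{\pm}]_N$. Let $V_N=V_N(\xi)$ be the space
of functions $F$ with the quasi-periodicity of $\MM_0$ for which $D_NF$ is
holomorphic. It has dimension $(2N+1)^n$. Put $V=\bigcup_N V_N$.

\begin{proposition}\label{proppoles}
If $w\in[-N,N]^n$ then $\MM_w\in V_N$. If $w_n\neq0$ then $M_w$ vanishes for
$x_n=a$.
\end{proposition}

\begin{proof}
By \eqref{rec}, $M_w$ has the quasi-periodicity of
$\prod_i[x_iz_i]/[x_imt^{n-i}]$. Hence $\MM_w$ has that of $\MM_0$. Put
$\pi_{2r-1}=e/q^r$ and $\pi_{2r}=q^r/e$. We show by induction on the height
that, modulo $p^{\Z}$, $M_w$ has at most simple poles at $x_i=\pi_r$ for
$1\leq r\leq\max_l\hgt(w_l)$. The steps \eqref{reci} preserve this, since the
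poles at $X=1$ cancel.

A step \eqref{recj} that raises the height introduces the denominator
$[k\ell_j(x)\ell_j(z)]$. Suppose that the entry being raised has rank one. Then
its height $r$ is maximal, and the new pole is at $\pi_{r+1}$, as allowed.
Otherwise the location of the new pole involves a nonzero power of $t$. Then
$J_{j,w}$ is regular along the $s_j$-image of this divisor. By
Theorem~\ref{thmJ} it is regular along the divisor itself, and so is
$M_{s_jw}$.

If $w_n\neq 0$ then $J_{n,w}$ vanishes for $x_n=1/a$ by \eqref{Jdef}. Hence it
vanishes for $x_n=a$, and so does $M_w$.
\end{proof}

\begin{proposition}[Vanishing I]\label{propvan}
If $M_w(\spec{v}_a)\neq0$ then $w^{+}\subseteq v^{+}$, and either $w=v$ or
$L(w)<L(v)$. Moreover, $M_v(\spec{v}_a)$ is a nonzero product of theta
functions and their inverses.
\end{proposition}

It follows that the $\MM_w$ for $w\in[-N,N]^n$ form a basis of $V_N$, and that
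an element of $V$ is determined by its values at the points $\spec{v}_a$.

\begin{proof}
By \eqref{reci}, $M_w(\spec{0}_a)$ is invariant under permutations of $w$. It
therefore vanishes for $w\neq0$, by Proposition~\ref{proppoles}.

Assume the claim for $v$, and let $L(s_jv)>L(v)$ and $x=\spec{v}_a$. Then
$M_w(s_jx)$ is a linear combination of $M_w(x)$ and $M_{s_jw}(x)$. For $0<j<n$
this follows from \eqref{reci}. For $j=0,n$ it follows from
Theorem~\ref{thmJ}: either $s_jw=w$ and $J_{j,w}=M_w$, or at least one of
$[k\ell_j(x)\ell_j(z)^{\pm1}]$ is nonzero. This proves the statement about $L$,
and also the inclusion when $j\neq0$.

Let $j=0$ and $x_1=aq^rt^{n-i}$. Then $M_w(s_0x)$ is a multiple of $M_w(x)$
unless $z_1=1/mq^{r+1}t^{n-i}$. In that case it is a multiple of $M_{s_0w}(x)$.
But then $w^{+}$ and $(s_0v)^{+}$ arise from $(s_0w)^{+}$ and $v^{+}$ by adding
the same box, so that the inclusion persists.

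Finally, with $z=\spec{v}_m$, the same relations show that
$M_{s_jv}(s_jx)/M_v(x)$ equals
\[
\frac{B(z_{j+1}/z_j)}{B(x_j/x_{j+1})}\quad(0<j<n),\qquad
\frac{[k\ell_j(\spec{0}_m)\ell_j(x),k/\ell_j(x)\ell_j(z)]}
{[k\ell_j(\spec{0}_m)/\ell_j(x),k\ell_j(x)\ell_j(z)]}\quad(j=0,n).
\]
None of these factors vanishes.
\end{proof}

A second vanishing property is needed only in Section~\ref{secL}. For a
partition $\nu\subseteq(N^n)$, let $\mathcal G_{\nu}$ be the set of points in
the $W$-orbit of
\begin{equation}\label{dualpt}
(eq^{-\nu_1},eq^{-\nu_2}t,\dots,eq^{-\nu_n}t^{n-1})
\end{equation}
at which $\prod_{i<j}[tx_ix_j^{\pm}]\neq0$.

\begin{proposition}[Vanishing II]\label{propvan2}
For $w\in[-N,N]^n$ the function $\Theta_w=D_NM_w$ vanishes on $\mathcal G_{\nu}$
unless $\nu\subseteq w^{+}$.
\end{proposition}

\begin{proof}
This is clear for $w=0$, and we use induction on the height. Let
$x\in\mathcal G_{\nu}$. For $0<i<n$ we have $s_ix\in\mathcal G_{\nu}$ unless
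$B(x_i/x_{i+1})=0$, so that \eqref{reci} preserves the claim. Also
$s_nx\in\mathcal G_{\nu}$, and by Theorem~\ref{thmJ} the value
$\Theta_{s_nw}(x)$ is a multiple of $\Theta_w(x)$ or of $\Theta_w(s_nx)$.

Now let $z_1=mq^rt^{n-i}$ with $0\leq r<N$, and let
$\nu\not\subseteq(s_0w)^{+}$. By \eqref{recj}, $\Theta_{s_0w}(x)=0$ unless
$x_1=eq^{-r-1}t^{i-1}$. In that case $\nu_i=r+1$. Also $\nu_{i+1}\leq r$, since
otherwise some $[tx_1x_l^{\pm}]$ would vanish. Let $\bar\nu$ be $\nu$ with the
box $(i,r+1)$ removed. Then $s_0x\in\mathcal G_{\bar\nu}$ and
$\bar\nu\not\subseteq w^{+}$. By Theorem~\ref{thmJ},
\[
\Theta_{s_0w}(x)=\frac{[kz_1/x_1,eq^{-N}x_1]}{[kx_1/z_1,eq^{-N-1}/x_1]}\,
\Theta_w(s_0x)=0.\qedhere
\]
\end{proof}

\part{Biorthogonal Functions}\label{part2}

\section{The function $E_u(x)$}\label{secE}

Fix six parameters subject to the \emph{balancing condition}
\[
abcdef\,t^{2n-2}=q.
\]
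The \emph{dual parameters} are $\hat a=(abcd/q)^{1/2}$ and
\[
\hat b=\frac{ab}{\hat a},\quad \hat c=\frac{ac}{\hat a},\quad
\hat d=\frac{ad}{\hat a},\quad \hat e=\frac{\hat ae}{a},\quad
\hat f=\frac{\hat af}{a},\quad \hat\xi_i=\frac{1}{bf\tau\xi_i}.
\]
A hat on any object means that dual parameters are used. A prime means that $e$
and $f$ are interchanged and that $\xi_i$ is replaced by
\[
\xi'_i=a/b\xi_i.
\]
Hat and prime are commuting involutions which preserve the balancing condition.
Note that $\hat m=m$ and $\hat k=\hat a/m$. Hence the weight
\[
\omega_w:=\Omega_w(m,1/bk,q/ck,q/dk)
\]
satisfies $\hat\omega_w=\omega_w$. From now on $y$ stands for
$\spec{u}_{\hat a}$.

\begin{definition}
For $u\in\Z^n$
\begin{equation}\label{Edef}
E_u(x)=E_u(x;\xi):=\sum_w\omega_w\,\hat\MM_w(y)\,\MM_w(x).
\end{equation}
\end{definition}

In particular $E_0=\MM_0$, and $E_u/E_0$ is elliptic in each $x_i$. By
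Proposition~\ref{propvan} the sum is finite and triangular, and the $E_u$ for
$u\in[-N,N]^n$ form a basis of $V_N$. The leading coefficient
$\omega_u\hat\MM_u(y)$ is the product given by \eqref{Omega}, \eqref{MMdef} and
the proof of that proposition.

\begin{theorem}[Duality and evaluation]\label{thmdual}
For $u,v\in\Z^n$ and $\la=u^{+}$
\begin{gather}
E_u(\spec{v}_a)=\hat E_v(\spec{u}_{\hat a}),\label{duality}\\
E_u(\spec{0}_a)=\hat E_0(y)
=\prod_{i=1}^n\frac{[\hat\xi_iy_i/\hat at^{n-i}]}{[\hat\xi_i]},\label{eval1}\\
E_u(\spec{0}_b)=\chi_{\la}\,E_0(\spec{0}_b)\,\hat E_0(y),\qquad
\chi_{\la}=\frac{[bc\tau,bd\tau,qa\tau/e,1/bf\tau]_{\la}}
{[ac\tau,ad\tau,qb\tau/e,1/af\tau]_{\la}}.\label{eval2}
\end{gather}
More generally, $E_u/E_0$ is $\chi_{\la}$ times its image under
$(a,b,\xi)\mapsto(b,a,b\xi/a)$.
\end{theorem}

Equations \eqref{duality} and \eqref{eval1} are built into the definition. The
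last two claims, and all later results, depend on the next proposition. Define
\begin{align*}
\phi_{n,1}(x)&=\frac{[\xi_nx_n/a]}{[\xi_n]},&
\phi_{n,2}(x)&=\frac{[x_n/a,x_n/b,b\xi_nx_n]}{[\xi_n]},\\
\phi_{0,1}(x)&=\frac{[cx_1,q\xi_1x_1/ace\tau]}{[qx_1/e,\xi_1]},&
\phi_{0,2}(x)&=\frac{[dx_1,q\xi_1x_1/ade\tau]}{[qx_1/e,\xi_1]}.
\end{align*}
By \eqref{odd}, the determinant
\begin{equation}\label{det}
\phi_{j,1}(x)\phi_{j,2}(s_jx)-\phi_{j,1}(s_jx)\phi_{j,2}(x)
\end{equation}
is a constant times $[x_n^2]$ for $j=n$, and a constant times
$[qx_1^2]/[ex_1,qx_1/e]$ for $j=0$. Taking $x_n=a$ or $x_1=1/c$ shows that the
constants are nonzero. Thus every $F$ has a unique splitting
\begin{equation}\label{splitF}
F=\phi_{j,1}F_1+\phi_{j,2}F_2
\end{equation}
with $s_j$-invariant $F_1$ and $F_2$.

\begin{proposition}\label{proprel}
For $0<i<n$ and $Z=\xi_i/\xi_{i+1}$
\begin{equation}\label{exE}
R_i^x(Z)E_u(x;\xi)=R_i^y(Z)E_u(x;s_i\xi).
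\end{equation}
For $j=0,n$
\begin{equation}\label{split}
E_u(x)=\sum_{r=1}^2\phi_{j,r}(x)\,\hat\phi_{j,r}(y)\,A_{j,r}(x,u),
\end{equation}
where $A_{j,r}$ is invariant under $x\mapsto s_jx$ and under $u\mapsto s_ju$.
Moreover, $A_{0,r}$ is independent of $\xi_1$, $A_{n,r}$ is independent of
$\xi_n$, and $A_{n,2}=0$ if $u_n=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemOmega}, $\omega_wB(z_i/z_{i+1})$ is $s_i$-invariant, so that
$R_i^z(Z)$ is self-adjoint for the weight $\omega$. Apply \eqref{exM} to $\MM$
in \eqref{Edef} and move $R_i^z(Z)$ to $\hat\MM$. Since
$\hat\xi_{i+1}/\hat\xi_i=Z$, a second use of \eqref{exM} gives \eqref{exE}.

For \eqref{split} put $\ell=\ell_j(x)$, $\hat\ell=\ell_j(y)$ and
$\rho=\ell_j(z)$. Let
\[
(h_1,h_2,\zeta)=\begin{cases}
(m,\ 1/bk,\ \xi_n/k)&\text{for $j=n$,}\\
(q^{1/2}/ck,\ q^{1/2}/dk,\ k/\xi_1)&\text{for $j=0$.}
\end{cases}
\]
Both $h_1$ and $h_2$ are self-dual, and the balancing condition gives
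$h_1h_2k\hat k=\zeta\hat\zeta$ in both cases. Let
$\psi(x)=[k\ell\,\ell_j(\spec{0}_m),\xi_l]$, where $l=n$ for $j=n$ and $l=1$
for $j=0$. By Theorem~\ref{thmJ} and Lemma~\ref{lemOmega}, the summand of
\eqref{Edef} equals
\[
\frac{I_w(x,u)}{\psi(x)\hat\psi(y)}\,\frac{\Theta(\rho)}{[\rho^2]},\qquad
\Theta(\rho)=[h_1\rho,h_2\rho,k\ell\rho,\rho/\zeta\ell,
\hat k\hat\ell\rho,\rho/\hat\zeta\hat\ell].
\]
Here $I_w$ is a multiple of $J_{j,w}(x)\hat J_{j,w}(y)$. It is independent of
$\xi_l$ and $s_j$-invariant in each of $x$, $u$ and $w$. By \eqref{odd} and
interpolation at $\rho=h_1,h_2$,
\[
\frac{\Theta(\rho)-\Theta(1/\rho)}{[\rho^2]}
=\sum_{r=1}^2\frac{\Theta(h_r)}{[h_r^2]}\,
\frac{[h_{3-r}\rho^{\pm}]}{[h_{3-r}h_r^{\pm}]}.
\]
Now $[kh_r\ell,h_r/\zeta\ell]/\psi(x)$ equals $\pm\phi_{j,r}(x)$, except that
for $(j,r)=(n,2)$ there is an additional even factor $1/[ax_n^{\pm}]$. The same
holds in $y$. So each pair $\{w,s_jw\}$ contributes terms of the required form.
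If $s_jw=w$, then $j=n$ and $\rho=h_1$, and the summand is itself of the form
$r=1$. If $j=n$ and $u_n=0$, then by Proposition~\ref{proppoles} only these
last summands occur.
\end{proof}

For $s_ju\neq u$ equation \eqref{split} expresses $E_{s_ju}$ in terms of the
splitting of $E_u$. Hence \eqref{exE} and \eqref{split} determine all $E_u$
recursively from $E_0$. They are the elliptic form of the intertwiner relations
of \cite{Sahi99}. Conversely, by \eqref{det}, each $\phi_{j,r}A_{j,r}$ is a
linear combination of $E_u$ and $E_{s_ju}$, and so lies in $V$.

\begin{proof}[Proof of Theorem~\ref{thmdual}]
Denote the substitution $(a,b,\xi)\mapsto(b,a,b\xi/a)$ by a tilde. It changes
$E_0$ by a factor which is independent of $x$ and symmetric in $\xi$. It
changes each $\phi_{j,r}$ by a factor independent of $x$. It fixes $\hat a$,
$\hat b$ and $\hat\xi$, and hence $\hat\phi_{n,r}$. Finally, it maps
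$(\hat c,\hat d,\hat e)$ to $(q/\hat d,q/\hat c,\hat ae/b)$, so that the ratio
of $\hat\phi_{0,1}(y)$ to its image is
\[
\varrho(y)=\frac{[\hat cy_1,qby_1/\hat ae]}{[qy_1/\hat d,qy_1/\hat e]}.
\]
For $y_1=\hat aq^rt^{n-i}$ the quotient $\varrho(s_0y)/\varrho(y)$ is exactly
the contribution of the box $(i,r+1)$ to $\chi_{\la}$. This is symmetric in $c$
and $d$, so that the same holds for $\hat\phi_{0,2}$. Therefore
$\chi_{u^{+}}\tilde E_uE_0/\tilde E_0$ satisfies the same recursion as $E_u$,
with the same initial value, and the two are equal. Taking $x=\spec{0}_b$ gives
\eqref{eval2}.
\end{proof}

Duality also holds at the level of operators. Let $\mathcal H$ be the linear
category with objects $V(\xi)$, for generic $\xi$, generated by the maps
\[
R_i(\xi_i/\xi_{i+1}):V(\xi)\to V(s_i\xi)\qquad\text{and}\qquad
\Pi_{j,r}:V(\xi)\to V(\bar\xi).
\]
Here $\bar\xi$ differs from $\xi$ at most in the first entry (for $j=0$) or the
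last entry (for $j=n$), and $\Pi_{j,r}F=\phi_{j,r}(x;\bar\xi)F_r$ in the
notation of \eqref{splitF}.

\begin{corollary}[Duality anti-isomorphism]
Send each generator $V(\xi)\to V(\bar\xi)$ of $\mathcal H$ to the generator of
the same name from $\hat V(\hat{\bar\xi})$ to $\hat V(\hat\xi)$. This extends
to an anti-isomorphism $D\mapsto\hat D$ from $\mathcal H$ to $\hat{\mathcal H}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{proprel} and \eqref{duality}, the identity
$(DE_u)(\spec{v}_a)=(\hat D\hat E_v)(\spec{u}_{\hat a})$ holds for generators.
Hence it holds for linear combinations of words in the generators, with the
words reversed on the right. The left side vanishes for all $u,v$ if and only
if $D=0$, and the right side if and only if $\hat D=0$.
\end{proof}

\section{Biorthogonality}\label{secB}

The elliptic Selberg density is
\[
\Delta(x)=\prod_{i=1}^n
\frac{\Gamma(ax_i^{\pm},bx_i^{\pm},cx_i^{\pm},dx_i^{\pm},ex_i^{\pm},pfx_i^{\pm})}
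{\Gamma(x_i^{\pm2})}
\prod_{i<j}\frac{\Gamma(tx_i^{\pm}x_j^{\pm})}{\Gamma(x_i^{\pm}x_j^{\pm})}.
\]
Its integral over the unit torus $\T^n$ is a product of elliptic gamma
functions, as conjectured by van Diejen and Spiridonov \cite{vDS01} and proved
by Rains \cite{Rains10}. From now on $C$ and $C_j$ refer to the parameters
$(a,b,c,d,e,f)$. For $F\in V$ and $G\in V'$ the product $FGC$ is elliptic in
each $x_i$. We define
\[
\{F,G\}=\frac{1}{C(\spec{0}_a)}\sum_{\pi\in W}\pi(FGC)
\]
and, integrating against Haar measure,
\[
\langle F,G\rangle=\frac{2^nn!}{C(\spec{0}_a)}\,
\frac{\int_{\T^n}FG\,C\Delta}{\int_{\T^n}\Delta}
=\frac{\int_{\T^n}\{F,G\}\,\Delta}{\int_{\T^n}\Delta}.
\]
Being $W$-invariant, $\{F,G\}$ does not inherit the simple poles of $C$. Let
\[
\hat\mu_u:=\Omega_u(\hat a,\hat b,\hat c,\hat d,\hat e,\hat f).
\]

\begin{theorem}[Biorthogonality and norm formula]\label{thmmain}
Let $N\geq1$ and $u,v\in[-N,N]^n$. If
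$\abs{t},\abs{a},\abs{b},\abs{c},\abs{d}<1$ and $\abs{e},\abs{pf}<\abs{q}^N$,
then
\[
\langle E_u,E'_v\rangle=\frac{\delta_{uv}}{\hat\mu_u}.
\]
\end{theorem}

Note that the norm does not depend on $\xi$. For other values of the parameters
the identity holds by meromorphic continuation. We prepare the proof with a
lemma and a proposition.

\begin{lemma}\label{lemodd}
For $j=0,n$ and $r\neq s$ the function $\phi_{j,r}\phi'_{j,s}C_j$ changes sign
under $s_j$. Moreover, $C\Delta/C_j$ is $s_j$-invariant for $0\leq j\leq n$.
\end{lemma}

\begin{proof}
Up to constants, $\phi_{j,1}\phi'_{j,2}C_j$ equals
\[
\frac{[ax_n^{\pm},bx_n^{\pm},\xi_nx_n^{\pm}/a]}{[x_n^2]}\qquad\text{or}\qquad
\frac{[cx_1,c/qx_1,dx_1,d/qx_1,gx_1,g/qx_1]}{[qx_1^2]},
\]
where $g=q\xi_1/ace\tau$. The second expression uses the balancing condition.
Both change sign under $s_j$. The case $(r,s)=(2,1)$ follows by applying the
prime.

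The second claim is clear for $j\geq 1$. Under $s_0$ the factors of $C\Delta$
containing $a$, $b$ or some $x_i$ with $i>1$ are invariant, because they
combine into products of the form $\Gamma(qgx_1,g/x_1)$. The factor
$1/\Gamma(qx_1^2,x_1^{-2})$ is the theta function of $x_1^{-2}$ with nome $q$,
and is multiplied by $-1/qx_1^2$. For $g=c,d,e$ the factor $\Gamma(gx_1^{\pm})$
is multiplied by $q^{1/2}x_1[gx_1]/[g/qx_1]$. Finally, $\Gamma(pfx_1^{\pm})$ is
multiplied by $q^{-1/2}x_1^{-1}[fx_1]/[f/qx_1]$. The total is
$C_0(s_0x)/C_0(x)$.
\end{proof}

Write $y'=\spec{v}_{\hat a}$. Since $B(x_i/x_{i+1})C(x)$ is $s_i$-invariant,
$R_i(Z)$ is self-adjoint for $\{\cdot,\cdot\}$. For $Z=\xi_i/\xi_{i+1}$ we also
have $Z=\xi'_{i+1}/\xi'_i$. Using \eqref{exE} for $E$ and for $E'$ we thus find
\begin{equation}\label{exG}
R_i^y(Z)\Bigl(\{E_u,E'_v\}\big|_{\xi\mapsto s_i\xi}\Bigr)
=R_i^{y'}(Z)\{E_u,E'_v\}.
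\end{equation}

\begin{proposition}\label{propsym}
There are $W$-invariant elliptic functions $P_{\la}(x)$, independent of $\xi$,
such that
\[
\{E_u,E'_0\}=\hat E_0(y)\,P_{u^{+}}(x).
\]
They satisfy $P_{\la}(\spec{0}_a)=1$ and $P_0=1$.
\end{proposition}

\begin{proof}
Let $S_u(\xi)=\{E_u,E'_0\}$. Equation \eqref{exG} for $v=0$ reads
\begin{equation}\label{exS}
R_i^y(Z)S_u(s_i\xi)=B(Z)S_u(\xi).
\end{equation}
The function $E'_0$ is $\phi'_{n,1}$ times a function independent of $x_n$ and
$\xi_n$. By Lemma~\ref{lemodd}, only the term $r=1$ of \eqref{split} for $j=n$
contributes to $S_u$. By \eqref{odd}, $(1+s_n)(\phi_{n,1}\phi'_{n,1}C_n)$ is a
constant. Taking $x_n=a$ shows that it is $[ab]$. Hence
$S_u/\hat\phi_{n,1}(y)$ is independent of $\xi_n$ and invariant under
$u\mapsto s_nu$.

By \eqref{MMdef} and \eqref{Edef}, the only possible poles in $\xi$ of
$S_u\prod_i[\hat\xi_i]$ are the zeros of the $[\xi_i,\xi'_i]$. We have just
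seen that there are none for $i=n$. By \eqref{exS} and descending induction on
$i$ there are none at all. Since $k\hat a=\hat ka$, the same two formulas show
that every term of $S_u\prod_i[\hat\xi_i]$ has the quasi-periodicity in $\xi$
of $\prod_i[\hat\xi_iy_i/\hat at^{n-i}]$. A theta function of degree one is
unique up to a scalar, so that $S_u/\hat E_0(y)$ is independent of $\xi$.

This ratio is invariant under $u\mapsto s_nu$. It is invariant under
$u\mapsto s_iu$ because, by \eqref{exM}, $\hat E_0(y)$ also satisfies
\eqref{exS}. The value at $\spec{0}_a$ follows from \eqref{Czero} and
\eqref{eval1}. Finally, $P_0$ has no poles and is therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For given $u$ and $v$ the argument involves only finitely many functions. By
analytic continuation, with $p$ determined by the balancing condition, we may
assume that $t,a,b,c,d,e$ and $pf$ are as small as we please. Put
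$G_{uv}=\langle E_u,E'_v\rangle$.

\smallskip
\emph{Step 1: splitting.} We claim that, for $j=0,n$,
\begin{equation}\label{splitG}
G_{uv}=\sum_{r=1}^2\hat\phi_{j,r}(y)\,\hat\phi'_{j,r}(y')\,Q_{j,r}(u,v),
\end{equation}
with $Q_{j,r}$ invariant under $u\mapsto s_ju$ and under $v\mapsto s_jv$.
Insert \eqref{split} for $E_u$ and $E'_v$. By Lemma~\ref{lemodd} the two cross
terms give integrands that change sign under $s_j$. For $j=n$ they integrate to
zero at once. For $j=0$ the integrands are holomorphic in the annulus
$1\leq\abs{x_1}\leq 1/\abs{q}$, because the poles of $C$ are cancelled by zeros
of $\Delta$. We may thus move the contour to the $s_0$-invariant circle
$\abs{x_1}=\abs{q}^{-1/2}$, and again get zero. This proves \eqref{splitG} with
$Q_{j,r}=\langle\phi_{j,r}A_{j,r},\phi'_{j,r}A'_{j,r}\rangle$.

\smallskip
\emph{Step 2: the case $v=0$.} By Proposition~\ref{propsym},
$G_{u0}=\hat E_0(y)I_{u^{+}}$, where $I_{\la}$ is independent of $\xi$ and
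$I_0=1$. We may therefore specialise
\[
\xi_1=1/bc\tau,\qquad\text{so that}\qquad\hat\xi_1=c/f,\quad\hat\xi'_1=df/q.
\]
The $Q_{0,r}$ remain finite, since $A_{0,r}$ and $A'_{0,r}$ do not involve
$\xi_1$. For this value
\[
\hat\phi'_{0,2}(\spec{0}_{\hat a})=0\qquad\text{and}\qquad
\hat\phi_{0,1}(y)=\frac{[\hat cy_1,q\hat a\tau y_1]}{[qy_1/\hat e,c/f]}.
\]
So only the term $r=1$ of \eqref{splitG} survives, and
\[
\hat E_0(s_0y)\,\hat\phi_{0,1}(y)\,I_{(s_0u)^{+}}
=\hat E_0(y)\,\hat\phi_{0,1}(s_0y)\,I_{u^{+}}.
\]
For $u_1\geq0$ the coefficient on the left is nonzero. The coefficient on the
right contains the factor $[\hat a\tau/y_1]$, which vanishes for $u=0$. By
induction on $\abs{\la}$ it follows that $I_{\la}=0$ for all $\la\neq 0$. Thus
$G_{u0}=\delta_{u0}$.

\smallskip
\emph{Step 3: general $v$.} The matrix $G$ satisfies \eqref{splitG} and the
integrated form of \eqref{exG}. We check that $\delta_{uv}/\hat\mu_u$ satisfies
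the same relations. The relation \eqref{exG} says that $R_i(Z)$ is self-adjoint
for $\hat\mu$, which follows from Lemma~\ref{lemOmega}. For \eqref{splitG}, let
$\Phi$ and $\Phi'$ be the matrices of values of $\hat\phi_{j,r}$ and
$\hat\phi'_{j,r}$ on an orbit $\{y,s_jy\}$ of size two. They are invertible by
\eqref{det}. By Lemmas~\ref{lemOmega} and \ref{lemodd},
$\Lambda=\Phi^{T}\hat\mu\,\Phi'$ is diagonal. Hence
$\hat\mu^{-1}=\Phi\Lambda^{-1}\Phi'^{T}$ has the form \eqref{splitG}. On an
orbit of size one we have $j=n$, $\hat\phi_{n,1}=\hat\phi'_{n,1}=1$ and
$\hat\phi_{n,2}=\hat\phi'_{n,2}=0$, and there is nothing to check.

So $H_{uv}=G_{uv}-\delta_{uv}/\hat\mu_u$ satisfies both relations, and
$H_{u0}=0$. Suppose that $H_{uv}=0$ for some $v$ and all $u$ and $\xi$, and let
$s_jv\neq v$. For $0<j<n$ equation \eqref{exG} gives
$B(y'_j/y'_{j+1})H_{u,s_jv}=0$. For $j=0,n$ both $\hat\phi'_{j,r}(y')$ are
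nonzero. By the invertibility of $\Phi$, each of the two terms of
\eqref{splitG} for $H_{uv}$ then vanishes, and so does each term for
$H_{u,s_jv}$. By induction on $L(v)$ we conclude that $H=0$.
\end{proof}

\section{Symmetrisation and the Koornwinder limit}\label{secL}

We recall two facts from \cite{Rains06,Rains10}. For $\la\subseteq(N^n)$, the
symmetric interpolation function $R^{*}_{\la}(x;a,e)$ is characterised up to a
scalar as follows. It is a $W$-invariant elliptic function for which
$D_NR^{*}_{\la}$ is holomorphic. For $\nu\subseteq(N^n)$ this product vanishes
at $\spec{\nu}_a$ unless $\la\subseteq\nu$, and at the point \eqref{dualpt}
unless $\nu\subseteq\la$.

The biorthogonal function $\tilde R_{\la}=\tilde R_{\la}(x;a{:}b,c,d;e,pf)$ is a
linear combination of the $R^{*}_{\mu}$ for $\mu\subseteq\la$, with nonzero
leading coefficient, and equals $1$ at $\spec{0}_a$. Let $\tilde R'_{\la}$ be
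obtained by interchanging $e$ and $pf$. Then
$\int\tilde R_{\la}\tilde R'_{\mu}\Delta/\int\Delta=h_{\la}\delta_{\la\mu}$ for
certain constants $h_{\la}$.

\begin{theorem}[Symmetrisation]
For $u\in\Z^n$
\[
\{E_u,E'_0\}=E_u(\spec{0}_a)\,\tilde R_{u^{+}}(x).
\]
\end{theorem}

\begin{proof}
We must show that $P_{\la}=\tilde R_{\la}$. Fix $N\geq\la_1$. By analytic
continuation we may assume the conditions of Theorem~\ref{thmmain}.

By \eqref{Czero} and Propositions~\ref{propvan} and \ref{propvan2}, the function
$\{\MM_w,E'_0\}$ is a multiple of $R^{*}_{w^{+}}$. Hence
$P_{\la}=\sum_{\mu\subseteq\la}U_{\la\mu}\tilde R_{\mu}$ for a lower triangular
matrix $U$, and likewise with primes. For $\mu\subseteq(N^n)$ we have
$E_0\tilde R_{\mu}\in V_N$, and Theorem~\ref{thmmain} gives
\[
E_0\tilde R_{\mu}=\sum_u\hat\mu_u\langle E_0\tilde R_{\mu},E'_u\rangle E_u
=h_{\mu}\sum_u\hat\mu_u\hat E'_0(y)\,U'_{u^{+}\mu}E_u,
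\]
summed over $u\in[-N,N]^n$. Applying $\{\cdot,E'_0\}$ expresses
$\tilde R_{\mu}$ in terms of the $P_{\la}$ with $\mu\subseteq\la\subseteq(N^n)$.
So the lower triangular matrix $U$ has an upper triangular inverse, and is
diagonal. Evaluation at $\spec{0}_a$ shows that it is the identity.
\end{proof}

Let $\mathcal E_u(x)$ be the nonsymmetric Koornwinder polynomial with
parameters $a,b,c,d,t$ in the variables $1/x_1,\dots,1/x_n$, normalised to
equal $1$ at $x=\spec{0}_a$. In these variables Noumi's operators are, up to
scalars,
\begin{align*}
T_i&=t+\frac{1-tx_{i+1}/x_i}{1-x_{i+1}/x_i}\,(s_i-1)\qquad(0<i<n),\\
T_n&=-ab+\frac{(1-a/x_n)(1-b/x_n)}{1-x_n^{-2}}\,(s_n-1),\\
T_0&=-\frac{cd}{q}+\frac{(1-cx_1)(1-dx_1)}{1-qx_1^2}\,(s_0-1).
\end{align*}
Put $T_0^{\vee}=(cd)^{-1/2}x_1T_0$. By Sahi's duality \cite{Sahi99,Stokman00},
each of $T_0^{\vee},T_1,\dots,T_n$ acts on $\mathcal E_u(x)$ in the variable
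$x$ as the same operator with dual parameters acts in the variable
$y=\spec{u}_{\hat a}$. Together with $\mathcal E_0=1$ this determines all
$\mathcal E_u$.

\begin{theorem}[Koornwinder limit]
For $u\in\Z^n$
\[
\lim_{e\to\infty}\,\lim_{\xi\to0}\,\lim_{p\to0}\,
\frac{E_u(x)}{E_0(x)E_u(\spec{0}_a)}=\mathcal E_u(x),
\]
where $ef$ and the ratios $\xi_i/\xi_j$ are kept fixed.
\end{theorem}

\begin{proof}
We take the limit of the recursion given by \eqref{exE} and \eqref{split}. For
$p=0$ the operator $R_i(Z)$ is $t^{-1/2}T_i$ plus a scalar depending only on
$Z$ and $t$. As $\xi\to0$ we have $\hat\xi\to\infty$, and $E_0(x)$ and
$\hat E_0(y)$ tend to monomials that are symmetric under permutations. So
\eqref{exE} becomes the relation for $T_i$.

Up to factors invariant under $s_j$, the ratios $\phi_{j,r}/E_0$ for $r=1,2$
tend to
\[
1,\quad x_n(1-a/x_n)(1-b/x_n)\quad(j=n),\qquad\quad
1-cx_1,\quad 1-dx_1\quad(j=0).
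\]
The same holds with hats. On $s_j$-invariant multiples of these functions,
$T_n$ has eigenvalues $-ab$ and $-1$, and $T_0^{\vee}$ has eigenvalues
$-(c/d)^{1/2}/q$ and $-(d/c)^{1/2}/q$. These eigenvalues are unchanged by the
hat. So \eqref{split} becomes the relation for $T_n$ or for $T_0^{\vee}$. Each
step of the recursion thus converges to the corresponding step for
$\mathcal E_u$, and the theorem follows by induction on $L(u)$.
\end{proof}

\end{document}
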